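# Resurgent revivals beyond the symmetry plane: when a bosonic density wave rebuilds itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate loaded on one site of a Bose-Hubbard dimer revives with a quality that falls and rises again as the tunneling grows. It is proved here that, at large filling, the fate of this resurgence in a lattice depends on the fillings of the condensates. If condensates that share an empty neighbor have different fillings, the occupancy oscillations, the resurgent revivals and their synchronization all survive. They obey closed formulas in any dimension, with errors for local observables that are independent of the lattice size. Complete revivals are selected by a Hartree-Fock phase, which gives the known rule of integer mean occupancy in the dimer but not in general. If the fillings are equal, the revival is lost at much weaker tunneling, according to an explicit law. On the four-site ring it is absent at the couplings where the dimer revives completely.

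---

Few phenomena test the coherence of an interacting many-body system as severely as a revival, in which a dispersed state reassembles through the interference of all its components [1]. For bosons in an optical lattice, the collapse and revival of the matter wave field was observed by Greiner et al. [2] with tunneling suppressed. Each well then has an integer spectrum, and the revival is exact.

Schlagheck, Ullmo, Lando, and Tomsovic [3] found that tunneling does more than degrade this picture. In a dimer with one initially empty site, the occupancy of that site oscillates again near the revival time. The height of the revival is not monotonic in the tunneling, and it peaks when the mean occupancy of the empty site is an integer. These findings were numerical, supported by perturbative and semiclassical calculations whose details were deferred. The mean-field dynamics of a lattice density wave has a symmetry plane equivalent to the dimer. Those authors therefore expected analogous effects in lattices, and they left the role of the other degrees of freedom open.

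Analytical treatments of revivals with tunneling have largely concerned one degree of freedom, or a few [4–8]. For homogeneous lattices, the damping of revivals has been computed to second order in the tunneling [9] and studied numerically [10]. Interference in the four-site density wave has been examined with numerically evaluated semiclassical methods [11,12]. None of these works treats resurgence on an extended lattice, where the tunneling energy far exceeds the two-body interaction energy.

This letter addresses that problem. It i) determines the large-filling state of a density wave with unequal fillings on a general bipartite lattice; ii) derives its occupancies, coherences and return probability; iii) identifies the mechanism of resurgence and synchronization; and iv) shows how the revival fails for equal fillings. The proofs are in the appendices.

Consider a finite bipartite graph $\Lambda=A\cup B$ in which a ball of radius $r\ge1$ has at most $c_0r^d$ sites. Write $i,k,l$ for sites of $A$, $j$ for sites of $B$, and $i\sim j$ for neighbors. With $N_i=a_i^\dagger a_i$ and $n_j=b_j^\dagger b_j$,

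$$
H=-J\sum_{i\sim j}(a_ib_j^\dagger+a_i^\dagger b_j)+\frac U2\sum_iN_i(N_i-1)+\frac U2\sum_jn_j(n_j-1).\tag{1}
$$

Set $\hbar=U=1$, so that the $\ell$th revival is expected at $t=2\pi\ell$. In the initial state $\Psi$ the sites of $B$ are empty. Site $i$ holds the coherent state $|z_i\rangle$, with $z_i=\sqrt{\nu_i}\,e^{i\varphi_i}$ and $\nu_i=\rho_in$. The parameter of Ref. [3] is $\gamma=2J/n$. The resurgences occur when

$$\lambda=J^2/n=n\gamma^2/4$$

is of order one, and $\lambda$ is kept bounded as $n\to\infty$.

Call the wave *detuned* if, for a fixed $\delta>0$, all $\rho_i$ lie in $[\delta,1/\delta]$ and

$$
|\rho_i-\rho_k|\ge\delta\quad(i\ne k),\qquad|\rho_i+\rho_k-\rho_l|\ge\delta\tag{2}
$$

whenever $i,k,l$ are adjacent to a common site. The second condition is automatic if all $\rho_i$ lie in $[1,2-\delta]$. Sites farther apart may have equal fillings. Examples are the ring $(\nu_1,0,\nu_2,0,\nu_1,0,\dots)$ and the square lattice with four fillings repeated periodically. Define

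$$
\alpha_i=\frac J{\sqrt{\nu_i}},\qquad\zeta_j=\sum_{i\sim j}\alpha_ie^{i\varphi_i},\qquad\mu_j=\sum_{i\sim j}\alpha_i^2 .\tag{3}
$$

It is convenient to let $N_i$ run over all integers. Put $E_i|N_i\rangle=|N_i-1\rangle$ and $a_i=E_i\sqrt{\max(N_i,0)}$. Then $E_i$ is unitary, and $H$ leaves the physical subspace invariant. Let $D_j=\sum_{i\sim j}\alpha_iE_i$, and let $c_{ik}$ count the common neighbors of $i$ and $k$. The condensates are dressed by

$$
W=\exp\Big[\sum_j(D_j^\dagger b_j-D_jb_j^\dagger)-\sum_{i\neq k}\beta_{ik}E_i^\dagger E_k\Big],\qquad\beta_{ik}=\frac{c_{ik}\alpha_i\alpha_k(\nu_i+\nu_k)}{2(\nu_i-\nu_k)},\tag{4}
$$

with $\beta_{ik}=0$ if $c_{ik}=0$. This is a product of commuting local unitaries. The dressed Hamiltonian and initial state are

$$
H_*=\sum_i\tfrac12N_i(N_i-1)+\sum_j\big[\tfrac12n_j(n_j-1)+2\mu_jn_j\big],\qquad\Phi=\bigotimes_i|z_i\rangle\bigotimes_j|\zeta_j\rangle .\tag{5}
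$$

**Theorem 1.** *Fix $c_0,d,\delta,\lambda_0,t_0$. Let the wave be detuned, with $\lambda\le\lambda_0$, $|t|\le t_0$ and $n$ large.*

*(a) Up to a global phase, $e^{-itH}\Psi$ and $We^{-itH_*}\Phi$ differ in norm by at most $C|\Lambda|n^{-1/7}$.*

*(b) If $O$ acts on a set of sites of bounded diameter, its expectation values in these two states differ by at most $C\|O\|n^{-1/7}$. For $O=n_j$, $b_j$ or $a_i/\sqrt n$ they differ by at most $Cn^{-1/7}$.*

*The constant $C$ depends only on the fixed parameters and the diameter. It does not depend on the size of the lattice.*

Each condensate thus places a virtual cloud on its neighbors, and the mean cloud population on site $j$ is $\mu_j$. The initial vacuum on that site is the cloud superposed with a coherent state $|\zeta_j\rangle$ of real atoms. These atoms feel the Hartree-Fock shift $2\mu_j$ of the cloud. It is the only term of $H_*$ whose spectrum need not be integer.

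The one-body observables follow from $W^\dagger E_iW=E_i$, $W^\dagger b_jW=b_j-D_j$ and the exact solution of a single well. Put

$$
f_i=e^{i\varphi_i+\nu_i(e^{-it}-1)},\qquad g_j=\zeta_je^{-2i\mu_jt+|\zeta_j|^2(e^{-it}-1)},\qquad\eta_j=\sum_{i\sim j}\alpha_if_i .
$$

Then, up to $O(n^{-1/7})$ on a lattice of any size,

$$
\begin{aligned}
\langle a_i\rangle/\sqrt{\nu_i}&=f_i,\qquad\langle b_j\rangle=g_j-\eta_j,\\
\langle n_j\rangle&=|\zeta_j|^2+\mu_j-\sum_{i\sim j}\alpha_i^2|f_i|^2+|\eta_j|^2-2\,\mathrm{Re}(g_j^*\eta_j).
\end{aligned}\tag{6}
$$

The functions $f_i$ are appreciable only within a time of order $n^{-1/2}$ of a revival. Between revivals the occupancy rests at

$$\bar n_j=|\zeta_j|^2+\mu_j .$$

Near each revival its oscillations return, with one frequency $\nu_i$ for each neighboring condensate and with beats between them. The coherence of the occupied sites revives fully for every $\lambda$. That of the empty sites decays and returns on the slower scale of $g_j$.

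The return probability $\mathcal C(t)=|\langle\Psi|e^{-itH}|\Psi\rangle|^2$ is approximated by $|\langle\Phi|e^{-itH_*}|\Phi\rangle|^2$, a product over sites. The factors from $A$ reach their maximum, unity, at $t=2\pi\ell$, and those from $B$ vary slowly. The height of the revival is therefore

$$
\mathcal C(2\pi\ell)=\exp\Big[-4\sum_j|\zeta_j|^2\sin^2(2\pi\ell\mu_j)\Big]+O(|\Lambda|n^{-1/7}).\tag{7}
$$

By part (b), the probability that a bounded region returns to its initial state is given by the same formula, with $j$ restricted to that region and without the factor $|\Lambda|$. The revival is complete exactly when, on every empty site, $2\ell\mu_j$ is an integer or $\zeta_j=0$.

The dimer provides a check. There $|\zeta|^2=\mu=\lambda$ and $\bar n=2\lambda$, so Eq. (7) becomes $\exp[-2\bar n\sin^2(\pi\bar n)]$ for $\ell=1$. For $n=200$ its maxima lie at $\gamma=0.100$, $0.141$ and $0.173$. The values reported in Ref. [3] are $0.098$, $0.14$ and $0.17$.

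On a lattice, $\bar n_j$ and $2\mu_j$ differ, and the rule of integer occupancy fails. For the in-phase ring with $\rho_1=1$ and $\rho_2=3/2$, the first complete revival occurs at $\lambda=3/10$. There $\bar n\simeq1.49$, where the dimer rule would predict a minimum. On the square lattice the four phases can be chosen so that every $\zeta_j$ vanishes. The revival is then complete for every $\lambda$.

The synchronization also takes an exact form. At $t=2\pi\ell+s/n$ with $s$ bounded, Eqs. (6) and (7) give, in the limit,

$$
\langle n_j\rangle=\Big|\zeta_je^{-4\pi i\ell\mu_j}-\sum_{i\sim j}\alpha_ie^{i(\varphi_i-\rho_is)}\Big|^2,\qquad-\ln\mathcal C(2\pi\ell)=\sum_j\langle n_j\rangle_{s=0}.\tag{8}
$$

For an in-phase wave, the revival coincides with a zero of the occupancy oscillation if $2\ell\mu_j$ is an integer. It coincides with the absolute maximum if $2\ell\mu_j$ is a half-integer.

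Consider now the *uniform* wave, $z_i=\sqrt n$ for all $i$, which is the one that lies in the symmetry plane. Two condensates sharing an empty site acquire a Josephson coupling $J^2=\lambda n$. In a detuned wave it acts against an energy mismatch of order $n$. In the uniform wave the mismatch comes only from number fluctuations and is of order $\sqrt n$.

**Theorem 2.** *Take the uniform wave on a fixed finite bipartite graph with some $c_{ik}>0$, $i\neq k$.*

*(a) Let $\lambda\le n^{-\epsilon_0}$ for some $\epsilon_0>0$, and let $\lambda\sqrt n\to\kappa\in[0,\infty]$. For every integer $\ell\geq1$,*

$$
\mathcal C(2\pi\ell)\to\Big|\mathbb E\exp\Big[-4\pi i\ell\kappa^2\sum_{i<k}\frac{c_{ik}^2}{(x_i-x_k)^2}\Big]\Big|^2,\tag{9}
$$

*where the $x_i$ are independent standard Gaussians. For $\kappa=\infty$ the limit is zero.*

*(b) On the four-site ring, for every fixed $\lambda>0$ and $0<t_1<t_0$, $\ \sup_{t_1\le t\le t_0}\mathcal C(t)\to0$.*

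For the four-site ring $c_{12}=2$, and $\mathbb E\,e^{-y/(x_1-x_2)^2}=e^{-\sqrt y}$ for $\mathrm{Re}\,y\ge0$. Hence the limit (9) is

$$
\exp\big(-4\sqrt{2\pi\ell}\,\kappa\big),\qquad 4\kappa=\lim\gamma^2n^{3/2}.\tag{10}
$$

The uniform wave therefore loses its revival at $\gamma\sim n^{-3/4}$, long before the first resurgence of the dimer at $\gamma\sim n^{-1/2}$. Part (b) shows that on the smallest ring the revival does not return in the resurgent regime. At large filling, the equivalence of the symmetry plane with the dimer does not extend to the quantum revivals.

In summary, resurgent revivals exist on lattices of any size and dimension once neighboring condensates are detuned by their fillings. They are governed by the Hartree-Fock phase $4\pi\mu_j$. An experiment of the type of Ref. [2] should accordingly use a loading pattern such as $(\nu_1,0,\nu_2,0)$, for which Eqs. (6)–(8) have no free parameters. All statements here are asymptotic in $n$, and the exponent $1/7$ is not claimed to be optimal. For the uniform wave on general graphs at fixed $\lambda$, the absence of revivals is not proved and remains open.

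## Appendix A: Dressing the Hamiltonian

The method combines a displacement of polaron type [13] with Schrieffer-Wolff transformations [14]. Normal forms that isolate rare resonances in the high-density Bose-Hubbard model were developed by Bols and De Roeck [15] to prove slow transport. Here the phases must also be controlled to $o(1)$.

Put $p_i=N_i-\nu_i$ and fix a small $\epsilon>0$. The *window* is the set of configurations with $|p_i|\le n^{1/2+\epsilon}$ and $n_j\le n^\epsilon$ at all sites.

A *local term* acts on a set of bounded diameter and shifts the occupations by a fixed bounded vector. A sum of local terms, boundedly many per site, is $O(n^{a+})$ if each term has norm at most $Cn^{a+c\epsilon}$ on the window. The constant $c$ is absolute, and $\epsilon$ is chosen so that $(c+1)\epsilon<1/42$.

Write $H=H_A+H_B+V$ for the two interaction sums and the hopping, and define

$$
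v_i=\alpha_i\sum_{j\sim i}(E_ib_j^\dagger+\mathrm{h.c.}),\quad w_i=\alpha_i\sum_{j\sim i}(E_i^\dagger D_j+\mathrm{h.c.}),\quad y_i=\sum_k\beta_{ik}(E_i^\dagger E_k+\mathrm{h.c.}).
$$

For the uniform wave, take $\beta=0$ here and in $W$. The commutator series for $W$ terminate and give

$$
\begin{gathered}
W^\dagger b_jW=b_j-D_j,\qquad W^\dagger v_iW=v_i-w_i,\\
W^\dagger N_iW=N_i+u_i,\qquad u_i=v_i-\tfrac12w_i-y_i .
\end{gathered}\tag{A1}
$$

Let $H_r$ be $H$ with each $\sqrt{N_i}$ replaced by its Taylor polynomial of order $r\ge2$ about $\nu_i$. Since $E_ip_i=(p_i+1)E_i$, its hopping part is

$$
-\sum_i\Big[\nu_iv_i+\tfrac14\{p_i,v_i\}+\tfrac14v_i-\frac{p_iv_ip_i}{8\nu_i}\Big]+O(n^{-1/2+}).
$$

Also $H_A=L+\frac12\sum_i(p_i^2-p_i)+\text{const}$, where $L=\sum_i\nu_iN_i$. Substituting (A1) and collecting the orders $n$, $\sqrt n$ and $1$ yields

$$
W^\dagger H_rW=\text{const}+H_A+H_J+Q+K+O(n^{-1/2+}),\tag{A2}
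$$

with

$$
\begin{aligned}
H_J&=\sum_{i\ne k}\Big[\tfrac12(\nu_i+\nu_k)\alpha_i\alpha_kc_{ik}-(\nu_i-\nu_k)\beta_{ik}\Big]E_i^\dagger E_k,\\
Q&=\tfrac12\sum_i\{p_i,\tfrac12v_i-y_i\},\\
K&=\sum_i\Big[\tfrac12u_i(\tfrac12w_i-y_i-1)-\tfrac14(v_i-w_i)+\frac{p_i(v_i-w_i)p_i}{8\nu_i}\Big]\\
&\quad+\tfrac12\sum_j(b_j^\dagger-D_j^\dagger)^2(b_j-D_j)^2 .
\end{aligned}
$$

For a detuned wave, $H_J=0$ by Eq. (4).

The terms $v_i^2/2$ from $H_A$ and from $V$ have cancelled in $K$. They would have carried atoms between empty sites across a condensate. A related blockade by a single condensate is known in mean-field scattering [16].

Next remove $Q$. Divide each monomial of $Q$ that shifts $N$ by a vector $m$ by $-m\cdot\nu$. This gives an anti-Hermitian polynomial $S_1=O(n^{-1/2+})$ with $[L,S_1]=-Q$.

A commutator of $E_i$ with a polynomial in $p$ lowers its degree by one. Thus $[H_A-L+H_J,S_1]=O(n^{0+})$. For the same reason, only the commutators $[b_j,b_j^\dagger]$ contribute to $[Q,S_1]$ at order one. Conjugation by $e^{S_1}$ therefore turns (A2) into $\text{const}+H_A+H_J+K'+O(n^{-1/2+})$, where

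$$
K'=K+[H_A-L+H_J,S_1]+\frac18\sum_j\sum_{i,k\sim j}\alpha_i\alpha_k\Big(\frac1{\nu_i}+\frac1{\nu_k}\Big)p_iE_i^\dagger E_kp_k .\tag{A3}
$$

Three properties of $K'$ are needed.

1. Each monomial contains the operators $b_j,b_j^\dagger$ of at most one site and conserves the total particle number.

2. Its diagonal part in the Fock basis is $H_*-H_A+\text{const}$. Indeed, the last sum in (A3) contributes $\sum_{i\sim j}\alpha_i^2p_i^2/(4\nu_i)$, and the term $-p_iw_ip_i/(8\nu_i)$ of $K$ cancels it. The commutator is off-diagonal. The quartic term gives $\frac12n_j(n_j-1)+2\mu_jn_j+\text{const}$, and the rest gives constants.

3. If $H_J=0$, a monomial that changes some $n_j$ has $\pm m\cdot\nu$ equal to $\nu_i$, $\nu_i+\nu_k$ or $\nu_i+\nu_k-\nu_l$, for sites with a common neighbor. So $|m\cdot\nu|\ge\delta n$.

Finally, $\|(E_i-e^{i\varphi_i})|z_i\rangle\|=O(n^{-1/2})$. Each local factor of $W$, applied to a coherent state of bounded amplitude on $B$, is Lipschitz in the commuting variables $E_i$. One may thus replace $E_i$ by $e^{i\varphi_i}$ factor by factor. Up to a phase,

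$$
\|W^\dagger\Psi-\Phi\|\le C|\Lambda|n^{-1/2}.\tag{A4}
$$

Only boundedly many factors affect a local observable. The reduced states on a bounded region therefore differ by $O(n^{-1/2})$ in trace norm. The same argument evaluates $We^{-2\pi i\ell H_*}\Phi$ on such a region, which gives the local form of Eq. (7).

## Appendix B: Proof of Theorem 1

An error is called *negligible* if it can be made smaller than any prescribed power of $1/n$ by taking the expansions to high enough order.

*Reduction to polynomial size.* This step follows the moment-and-truncation strategy of Ref. [17]. For a site $x$ let

$$\Omega=1+\sum_ye^{-\mathrm{dist}(x,y)/n}n_y ,$$

where $n_y$ is the occupation of any site $y$. A hop from $y$ changes $\Omega^q$ by at most $C_qn^{-1}e^{-\mathrm{dist}(x,y)/n}\Omega^{q-1}$. Its matrix element has modulus $J\sqrt{n_yn'_{y'}}$, where $n'_{y'}$ is the final occupation of the target site. The Cauchy-Schwarz inequality gives

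$$d\langle\Omega^q\rangle/dt\le C_q(J/n)\langle\Omega^q\rangle .$$

Hence $\langle n_x^q\rangle\le C_qn^{q(d+1)}$ for $|t|\le t_0$, on $\Lambda$ and on any subgraph. Occupations above $M=n^{d+2}$ are therefore negligible.

Let $\Lambda'$ be the set of sites within distance $n^{d+3}$ of the support of $O$. Compress the hopping on all bonds touching $\Lambda'$ to occupations at most $M$. By Duhamel's formula this changes the dynamics on $\Lambda$, and that on $\Lambda'$, negligibly.

For arbitrary on-site terms and bond terms of norm at most $g$, the Lieb-Robinson bound [18] states that

$$\|[O(t),O']\|\le C\|O\|\|O'\|e^{Cg|t|-R}$$

for local operators at distance $R$. Here $g\le2JM\ll n^{d+3}$. Removing the bonds that leave $\Lambda'$ thus changes $\langle O\rangle$ negligibly. The prediction of the theorem is the same on $\Lambda$ and $\Lambda'$, and part (a) is trivial for large $|\Lambda|$. It may therefore be assumed that $|\Lambda|\le Cn^{d(d+3)}$.

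*Confinement.* Let $P$ project on the window. From now on, the operators $S_1$ and $K'$ and the remainders are compressed by $P$.

**Lemma.** *Let a Hermitian generator on the window be a diagonal operator plus local terms $G_X$. Let $F>0$ be diagonal, and suppose that $G_X$ changes $\ln F$ by at most $\sigma_X\le C$. Then $|d\ln\langle F\rangle/dt|\le C\sum_X\sigma_X\|G_X\|$.*

*Proof.* Each $G_X$ is a weighted shift. So $F^{-1/2}[G_X,F]F^{-1/2}$ equals $G_X$ times a diagonal factor of modulus at most $2\sinh(\sigma_X/2)$. ∎

Call a vector *confined* if, for every $q$, the expectations of $(1+n_j)^q$ and $(1+p_i^2/n)^q$ are at most $C_qn$ at all sites. For these two weights $\sigma_X=O(1)$ and $\sigma_X=O(n^{-1/2})$, respectively. By Markov's inequality, a confined vector has negligible weight outside the window or within a bounded distance of its cutoffs.

By (A1), $W$ and $W^\dagger$ preserve confinement. By the Lemma, so does $e^{S}$ if the local terms of $S$ are bounded.

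*Normal form.* Put $\Delta=n^{1/6}$. For configurations $\xi,\xi'$ in the window let $\omega=H_A(\xi')-H_A(\xi)$. Define

$$
\langle\xi'|S_2|\xi\rangle=-\langle\xi'|K'|\xi\rangle/\omega\quad\text{if }|\omega|>\Delta,
$$

and zero otherwise. For a shift $m$ one has $\omega=m\cdot N+\text{const}$, so $S_2$ is a sum of local terms and is $O(n^{-1/6+})$. By property 2, conjugation with $\mathcal U=e^{S_1}e^{S_2}$ produces

$$
H^\flat=H_*+Z+R,\qquad Z=O(n^{0+}),\qquad R=O(n^{-1/6+}).\tag{B1}
$$

Here $Z$ is the off-diagonal part of $K'$ with $|\omega|\le\Delta$. By property 3 it commutes with every $n_j$. Each of its terms has a shift $m\neq0$ and vanishes unless $|m\cdot N|\le\Delta+C$.

The precise meaning of (B1) is that, for every confined $\chi$ in the window,

$$
(H-\text{const})W\mathcal U\chi=W\mathcal UH^\flat\chi+\text{negligible}.\tag{B2}
$$

There are three errors to check.

- The Taylor remainder of $\sqrt{\max(N_i,0)}$ is at most $C\sqrt n\,|p_i/n|^{r+1}$ for all $N_i$. So $H-H_r$ is negligible on the confined vector $W\mathcal U\chi$.
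- The commutator series are stopped at a fixed high order. Each further commutator gains at least $n^{-1/7}$, and the number of terms is polynomial in $n$. The remainder is negligible in norm, and $R$ consists of local terms.
- Inserting $P$ between polynomial operators changes them only near the cutoffs of the window. These changes have polynomial norm and act on $\chi$, $e^{S_2}\chi$ or $\mathcal U\chi$, all of which are confined.

Now set $\chi(t)=e^{-itH^\flat}\mathcal U^\dagger PW^\dagger\Psi$. The vector $\chi(0)$ is confined. The Lemma shows that $\chi(t)$ remains so, because $R$ is small, $Z$ does not change $n_j$, and $Z=O(n^{0+})$ meets $\sigma_X=O(n^{-1/2})$ for the other weight. By (B2) and Duhamel's formula, up to a phase,

$$
e^{-itH}\Psi=W\mathcal U\chi(t)+\text{negligible}.\tag{B3}
$$

*Resonances are rare.* For a shift $m$ occurring in $Z$, take $F=[1+(m\cdot N)^2/\Delta^2]^{-1}$. In $\Phi$ the $N_i$ are independent Poisson variables, so each value of $m\cdot N$ has probability $O(n^{-1/2})$. Thus $\langle F\rangle\le C\Delta/\sqrt n$. By the local form of (A4), the same bound holds in $W^\dagger\Psi$.

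Since $\sigma_X\le C/\Delta$, the Lemma carries the bound through $\mathcal U^\dagger$ and $e^{-itH^\flat}$. Every term of $Z$, and its adjoint, therefore satisfies

$$
\|Z_X\chi(t)\|\le Cn^{0+}(\Delta/\sqrt n)^{1/2}=Cn^{-1/6+}.\tag{B4}
$$

*Conclusion.* By (B1) and (B4), $\|(Z+R)\chi(t)\|\le C|\Lambda|n^{-1/6+}$. The same bound holds for $\|\mathcal U-1\|$. Duhamel's formula, (A4) and (B3) give part (a).

For part (b), put $O'=PW^\dagger OWP$, which has bounded support. Since $\|e^{-S}O'e^S-O'\|\le\|[S,O']\|$, removing $\mathcal U$ costs $C\|O\|n^{-1/6+}$. The operator $O_s=e^{i(t-s)H_*}O'e^{-i(t-s)H_*}$ has the same support as $O'$, and

$$
\frac d{ds}\langle\chi(s)|O_s|\chi(s)\rangle=i\langle\chi(s)|[Z+R,O_s]|\chi(s)\rangle .
$$

Boundedly many terms contribute, so the right side is at most $C\|O\|n^{-1/6+}$. At $s=0$, remove $\mathcal U^\dagger$ in the same way and use the local form of (A4). This proves (b) for bounded $O$.

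By (B3), the events $n_j>n^\epsilon$ and $N_i>2\nu_i$ have negligible probability in the true state. The moment bounds of the first step then allow $n_j$, $b_j$ and $a_i/\sqrt n$ to be cut off at those values with negligible error. The cut operators have norm at most $Cn^\epsilon$, which completes the proof. ∎

## Appendix C: Proof of Theorem 2

*Reduction to coupled rotors.* Now $\beta=0$ and $H_J=\lambda n\sum_{i\ne k}c_{ik}E_i^\dagger E_k$. Put $x=p/\sqrt n$. Write $K'=K_0+K_1$, where $K_1$ collects the monomials that change $\sum_iN_i$.

Choose the polynomial $S_2=O(n^{-1+})$ with $[L,S_2]=-K_1$. Its commutator with $H_A-L$ is $O(n^{-1/2+})$. So is its commutator with $H_J$, since $[E_i,x_i]=n^{-1/2}E_i$. Thus (B2) holds with

$$
H^\flat=H_A+H_J+K_0+O(n^{-1/2+}).\tag{C1}
$$

By property 1, $K_0$ commutes with every $n_j$. It has degree at most two in $x$, and its coefficients on the vacuum of $B$ are $O(\lambda)$.

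It suffices to construct a confined $\chi(t)$ that solves the Schrödinger equation for $H_A+H_J+K_0$ with residual $o(1)$. By (A4), (B2) and Duhamel's formula, $|\langle\Phi|\chi(t)\rangle|^2$ then approximates $\mathcal C(t)$ to within $O(\|\chi(0)-\Phi\|)+o(1)$.

*Part (a).* Fix $r\ge2$ with $n\lambda^{r+1}\to0$. Since $\lambda\to0$, the state $\Phi$ is within $o(1)$ of the vacuum on $B$. By the local central limit theorem, its amplitudes on $A$ are approximated in norm by $n^{-|A|/4}f(x)$, where $f^2$ is the standard Gaussian density.

At an arbitrarily small cost in norm, replace $f$ by a real smooth function whose compact support avoids the hyperplanes $m\cdot x=0$. Here $m\ne0$ runs over the shifts in products of at most $r$ terms of $H_J$.

Let $\mathcal A$ be the class of finite sums of number-conserving shifts with real coefficients $a_m(x)$ that are bounded, with all derivatives, uniformly in $n$. The coefficients are evaluated midway between the initial and final $x$. Then

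$$H_J\in\lambda n\mathcal A,\qquad[\mathcal A,\mathcal A]\subset n^{-1/2}\mathcal A ,$$

and commuting $H_A$ with a shift by $m$ multiplies its coefficient by $\sqrt n\,m\cdot x$. For antisymmetric $Y=\sqrt n\sum_{s=1}^r\lambda^sY_s$, with $Y_s\in\mathcal A$ of compact support, it follows that

$$
e^{-Y}(H_A+H_J)e^Y=H_A+n\sum_{s=1}^r\lambda^sA_s+O(n\lambda^{r+1})
$$

in norm, with $A_s\in\mathcal A$. Each $A_s$ is $n^{-1/2}[H_A,Y_s]$ plus terms determined by $Y_1,\dots,Y_{s-1}$.

Choose the $Y_s$ successively, dividing by $m\cdot x$ and cutting off smoothly, so that every $A_s$ is diagonal near the support of $f$. There $A_1=0$, and $A_2$ is the usual second-order energy,

$$
A_2=\sum_{i<k}\frac{2c_{ik}^2}{(x_i-x_k)^2-1/n}.
$$

Put $\mathcal E=\sum_{s=2}^r\lambda^{s-2}A_s$. Near the support of $f$ it converges in $C^2$ to $\sum_{i<k}2c_{ik}^2/(x_i-x_k)^2$. The vector

$$\chi(t)=e^Ye^{-it(H_A+n\lambda^2\mathcal E)}\,n^{-|A|/4}f$$

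has bounded support in $x$. Its residual, including $K_0$, is $O(n\lambda^{r+1}+\lambda)$.

Antisymmetry means $a_{-m}=-a_m$, so each $Y_s$ acts on the smooth function $f$ as a difference of size $O(n^{-1/2})$. Hence $e^{\pm Y}$ changes the initial vector by $O(\lambda)$. Since $H_A$ has integer spectrum, the return amplitude is

$$
n^{-|A|/2}\sum_Nf(x)^2e^{-2\pi i\ell n\lambda^2\mathcal E(x)}+o(1).\tag{C2}
$$

For finite $\kappa$ this is a Riemann sum. Removing the cutoff on $f$ gives Eq. (9).

For $\kappa=\infty$, choose $i$ with some $c_{ik}>0$. Then $\partial_i^2\mathcal E$ is bounded above and below by positive constants near the support of $f$. The phase in (C2) thus has second derivative of order $\lambda^2$ in $N_i$.

Van der Corput's estimate [19] states that if $|\phi''|\asymp\theta$ on an interval of length $M$, then $|\sum e^{2\pi i\phi}|\le C(M\theta^{1/2}+\theta^{-1/2})$. Apply it along $N_i$ with $M=O(\sqrt n)$, using a partition of unity and summation by parts. The sum in (C2) is then $O(\lambda+1/(\lambda\sqrt n))$, which tends to zero.

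*Part (b).* Label the occupied sites $1,2$, and put $h=n^{-1/2}$. The reduced Hamiltonian conserves both $n_j$ and $N=N_1+N_2$. At an arbitrarily small cost in norm, keep only the sectors in which the $n_j$ and $h(N-2n)$ are bounded. The estimates below are uniform over these orthogonal sectors.

Represent the state with $(N_1-N_2)/2=s$ by $e^{is\phi}$. Up to a constant, the reduced Hamiltonian in a sector is

$$
\mathcal H=h^{-2}(\xi^2+4\lambda\cos\phi)+k,\qquad\xi=-ih\partial_\phi .
$$

Here $k$ is symmetric and of degree at most two in $\xi$, with smooth bounded coefficients. Let $k_0(\xi,\phi)$ be its real leading symbol.

The initial amplitudes in a sector are square roots of binomial weights. Up to $o(1)$ in norm they equal $\sqrt{h\Gamma(hs)}$, with $\Gamma(\xi)=\pi^{-1/2}e^{-\xi^2}$. By Poisson summation, the corresponding wave function $\psi_0$ is a Gaussian of width $h$ at $\phi=0$. This is the top of the potential, so only rotating orbits matter.

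For $e$ in a compact subinterval of $(4\lambda,\infty)$, put $\varpi=\sqrt{e-4\lambda\cos\phi}$. Let an overbar denote the average over $\phi$, and define

$$
\psi_\pm=\big(\varpi\,\overline{\varpi^{-1}}\big)^{-1/2}(1+ih\vartheta)\exp\Big(\pm\frac ih\int_0^\phi\varpi\Big).
$$

Direct differentiation gives

$$
(\mathcal H-h^{-2}e)\psi_\pm=\big[k_0(\pm\varpi,\phi)-\varpi^{1/2}(\varpi^{-1/2})''\pm2\varpi\vartheta'+O(h)\big]\psi_\pm .
$$

A real periodic $\vartheta(\phi)$ can be chosen so that the bracket equals $k_\pm(e)+O(h)$, with $k_\pm$ smooth and independent of $\phi$. The boundary condition is $I(e):=\overline\varpi=hq$, with $q\in\mathbb Z+N/2$. This yields $O(1/h)$ quasimodes with residual $O(h)$ and energies

$$\varepsilon_q=h^{-2}e(hq)+k_\pm(e(hq)).$$

Their norms are $1+O(h^2)$ and their mutual overlaps are $O(h^2)$. On one branch the latter follows from the level spacing, which is of order $1/h$. Between branches it follows by integration by parts. The Gram matrix is therefore $1+O(h)$.

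Expanding a quasimode about $\phi=0$ gives

$$
|\langle\psi_{q\pm}|\psi_0\rangle|^2=h\,\Upsilon(hq)+o(h),\qquad\Upsilon=\frac{\Gamma(\varpi(0))}{\varpi(0)\,\overline{\varpi^{-1}}}=\Gamma(\varpi(0))\frac{d\varpi(0)}{dI}.
$$

As the energy interval exhausts $(4\lambda,\infty)$, the total weight of the two branches tends to $\int\Gamma=1$. The quasimodes thus reproduce $\psi_0$ to any prescribed accuracy.

Take

$$\chi(t)=\sum_{q,\pm}\langle\psi_{q\pm}|\psi_0\rangle e^{-it\varepsilon_q}\psi_{q\pm}.$$

By the triangle inequality its residual is $O(h^{1/2})$. Also $\|\xi^r\chi\|\le C_rh^{-1/2}$ for every $r$, so $\chi$ is confined. The return amplitude on each branch is $\sum_qh\Upsilon(hq)e^{-it\varepsilon_q}+o(1)$.

Let $t=t_n$ be any sequence converging to some $t_*\in[t_1,t_0]$. Split the sum into blocks of fixed length $M$. On each block, $\varepsilon_q$ is a quadratic polynomial with second derivative $e''(hq)$, up to $o(1)$. The limit superior of the modulus of the sum is therefore at most

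$$
\int\Upsilon(I)\,\sup_a\Big|\frac1M\sum_{r=0}^{M-1}e^{i[ar+t_*e''(I)r^2/2]}\Big|\,dI .\tag{C3}
$$

By Weyl differencing, the supremum tends to zero as $M\to\infty$ whenever $t_*e''(I)/\pi$ is irrational. Now

$$
e''(I)=2\,\overline{\varpi^{-3}}\Big/\big(\overline{\varpi^{-1}}\big)^3 .
$$

This function is analytic. It exceeds $2$ by Jensen's inequality and tends to $2$ as $e\to\infty$, so it is not constant. Hence $t_*e''(I)/\pi$ is irrational for almost every $I$, and (C3) tends to zero by dominated convergence. Averaging over the sectors and removing the cutoffs proves part (b). ∎
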